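\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}
\title[Complex homotopy types of K\"ahler fourfolds]
{Real and complex homotopy types of simply connected K\"ahler fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a simply connected compact K\"ahler fourfold $X$ such that every compact manifold in Fujiki's class $\mathcal C$ with the complex cohomology algebra of $X$ has algebraic dimension zero. In every dimension at least four we obtain simply connected K\"ahler manifolds whose cohomology algebra, over any field of characteristic zero, is not that of a Moishezon manifold. Our fourfolds are attached to quartic polynomials. We determine exactly which of them have the real, and which the complex, cohomology algebra of a projective manifold. The two answers are different.
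\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact K\"ahler manifold and $k$ a field of characteristic zero. The topological form of the Kodaira problem leads to the following question.

\medskip
Question 1: Is the graded algebra $H^*(X,k)$ the cohomology algebra of a projective manifold, or at least of a Moishezon manifold?
\medskip

A negative answer becomes stronger as $k$ grows, and is strongest for $k=\C$. In dimension at most $3$ the answer is positive, because $X$ deforms to a projective manifold (Kodaira \cite{kodaira}, Lin \cite{lin}). In each dimension at least $4$, Voisin \cite{voisin} constructed K\"ahler manifolds whose integral cohomology ring is not that of a projective manifold. Her paper extends this in two separate directions. The first, due to Deligne \cite[\S 3.1]{voisin}, allows $k=\C$ and Moishezon manifolds; the obstruction there lies in $H^1$. The second \cite[\S 3.2]{voisin} gives simply connected examples from dimension $6$ on, for $k=\Q$ and projective manifolds. Later Oguiso \cite{oguiso} found simply connected K\"ahler manifolds without algebraic approximation in each dimension at least $4$. L.~Wang \cite{wang} showed that neither these nor the four-dimensional version of Voisin's simply connected examples have the rational homotopy type of a projective manifold.

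As far as we know, the two directions have not been combined in any dimension.

\medskip
Question 2: Let $X$ be a simply connected compact K\"ahler manifold.

i) Does $X$ have the real, or at least the complex, cohomology algebra of a projective manifold?

ii) Does $X$ have the complex cohomology algebra of a Moishezon manifold?
\medskip

By formality \cite{dgms}, these are questions about the real and complex homotopy types of $X$. There is a specific difficulty. Voisin's simply connected examples have no odd cohomology, so their cohomology algebras carry the polarizable Hodge structure in which every class has type $(p,p)$. She excludes this structure by the Hodge index theorem, which needs both the real structure and a K\"ahler class.

Our first result answers both parts of Question 2 negatively, and excludes even a single non-constant meromorphic function.

\begin{theorem}\label{ThmMain}
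There is a simply connected compact K\"ahler fourfold $X$ with the following property. If $Y$ is a compact complex manifold in Fujiki's class $\mathcal C$ and $H^*(Y,\C)\simeq H^*(X,\C)$ as graded algebras, then $Y$ has only finitely many prime divisors. In particular, $Y$ has algebraic dimension $0$.
\end{theorem}

The obstruction survives in products. This gives examples in all higher dimensions, and with any K\"ahler group as fundamental group.

\begin{theorem}\label{ThmProduct}
Let $Z$ be a compact K\"ahler manifold. The fourfold $X$ in Theorem \ref{ThmMain} can be chosen so that $H^*(X\times Z,\C)$ is not the cohomology algebra of a Moishezon manifold.
\end{theorem}

The construction starts from a monic irreducible quartic $f(t)\in\Z[t]$ without real roots, and a complex $2$-torus $T$ with an endomorphism whose characteristic polynomial on $H^1$ is $f$. It produces a simply connected fourfold $X$, a blowup of the Kummer fourfold of $T\times T$ (Subsection \ref{SubConstruction}). For all these fourfolds we decide Question 2 completely.

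\begin{theorem}\label{ThmCriterion}
Let $X$ be constructed from $f$ and $T$, and let $G\subset S_4$ be the Galois group of $f$.

1) $H^*(X,\R)$ is the cohomology algebra of a projective manifold if and only if $T$ is an abelian surface.

2) $H^*(X,\C)$ is the cohomology algebra of a projective manifold if and only if $G$ does not contain $A_4$. The same holds with ``Moishezon'' in place of ``projective''.
\end{theorem}

{\bf Remarks.}

1) Theorems \ref{ThmMain} and \ref{ThmProduct} are proved for every $f$ with $A_4\subset G$, for example $t^4+t+1$.

2) The polynomial $t^4+2$ gives a simply connected K\"ahler fourfold which has the complex, but not the real, homotopy type of a projective manifold (Corollary \ref{CorRealComplex}). So a counterexample over $\Q$ or $\R$ need not be a counterexample over $\C$.

\medskip
The configuration of four subtori that we use is Voisin's. Two ideas are Deligne's \cite[\S 3.1]{voisin}: subspaces defined by the ring structure are compatible with every multiplicative Hodge structure, and extra blowups make the four subtori distinguishable over $\C$. The analysis of Hodge classes through Galois orbits of eigenvalues follows Voisin and Oguiso--Truong \cite{oguiso-truong}. The new step is to translate the subtori away from the $2$-torsion points before dividing by $-1$. They then embed in the Kummer fourfold, and their first cohomology reappears in $H^3(X)$. The cup product on $H^3(X)$ excludes the trivial Hodge structure on $H^2(X)$ with no use of positivity.

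\section{Quartic polynomials and Kummer fourfolds}

Cohomology has complex coefficients unless others are indicated. Manifolds are connected.

\subsection{Types and Galois orbits}

Fix a monic irreducible quartic $f(t)\in\Z[t]$ without real roots. Let $\mathcal S\subset\C$ be its set of roots and $G$ its Galois group. Every element of $G$ is induced by an automorphism of $\C$.

A {\it type} is a two-element subset $\Theta\subset\mathcal S$ which is not of the form $\{\theta,\overline\theta\}$. Put $L=\Z[t]/(f)$. Evaluation at the two elements of $\Theta$ embeds $L$ as a lattice in $\C^2$. We obtain a complex torus $T_\Theta=\C^2/L$, with an endomorphism $\varphi$ given by multiplication by $t$.

The underlying real torus does not depend on $\Theta$, and neither does
$$H:=H^1(T_\Theta)={\rm Hom}(L,\C).$$
Let $u_\theta\in H$ be evaluation at $\theta\in\mathcal S$. These four elements form a basis, $\varphi^*u_\theta=\theta u_\theta$, and $\sigma\in{\rm Aut}(\C)$ sends $u_\theta$ to $u_{\sigma\theta}$. The $u_\theta$ with $\theta\in\Theta$ span $H^{1,0}(T_\Theta)$. Set
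$$\mathcal O=\bigl\{\{\sigma\theta,\sigma\overline\theta\}\ :\ \sigma\in G,\ \theta\in\mathcal S\bigr\}.$$
This set of pairs is stable under taking complements in $\mathcal S$. We call a type {\it algebraic} if it does not belong to $\mathcal O$.

\begin{lemma}\label{LemTypes}
1) $T_\Theta$ is an abelian surface if and only if $\Theta$ is algebraic.

2) An algebraic type exists if and only if $G$ does not contain $A_4$.

3) If $\Theta'$ is algebraic and $\Theta$ is not, then $T_\Theta$ and $T_{\Theta'}$ have opposite orientations.
\end{lemma}

\begin{proof}
1) The two directions follow \cite[Lemma 1]{voisin} and \cite[Section 5]{oguiso-truong}. An ample class has a non-zero coefficient at each $u_\theta\wedge u_{\overline\theta}$. Being rational, it has a non-zero coefficient at $u_\theta\wedge u_\eta$ for every $\{\theta,\eta\}\in\mathcal O$. Since it has type $(1,1)$, we get $\Theta\notin\mathcal O$.

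Conversely, suppose $\Theta\notin\mathcal O$. The span of the $u_\theta\wedge u_\eta$ with $\{\theta,\eta\}\in\mathcal O$ then lies in $H^{1,1}$. It is stable under ${\rm Aut}(\C)$, hence defined over $\Q$, and it contains the K\"ahler class $\sqrt{-1}\sum_{\theta\in\Theta}u_\theta\wedge u_{\overline\theta}$. So it contains a rational K\"ahler class.

2) The set $\mathcal O$ consists of all six pairs exactly when $G$ is transitive on the three partitions of $\mathcal S$ into two pairs. This means that $3$ divides $|G|$. As $4$ divides $|G|$, it is equivalent to $A_4\subset G$. Any pair outside $\mathcal O$ is an algebraic type.

3) Both $\Theta$ and its complement $\overline\Theta$ lie in $\mathcal O$. Hence $\Theta'$ is obtained from $\Theta$ by conjugating exactly one element, that is, exactly one coordinate of $\C^2$.
\end{proof}

\subsection{The construction}\label{SubConstruction}

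Fix a type $\Theta$, and put $T=T_\Theta$ and $A=T\times T$. Let $T_1,\dots,T_4\subset A$ be the images of $T$ under
$$z\mapsto(z,0),\qquad z\mapsto(0,z),\qquad z\mapsto(z,z),\qquad z\mapsto(z,\varphi z).$$
Their tangent planes are pairwise transversal, because $0$ and $1$ are not roots of $f$. Put $U=H^1(A)=H\oplus H$. The four restriction maps $r_i:U\to H$ are
$$r_1(u,u')=u,\quad r_2(u,u')=u',\quad r_3(u,u')=u+u',\quad r_4(u,u')=u+\varphi^*u'.$$
We also write $r_i$ for their exterior powers.

Let $M$ be the Kummer fourfold of $A$, the quotient by $-1$ of the blowup of $A$ at its set $A[2]$ of $2$-torsion points. It is a simply connected compact K\"ahler manifold (\cite{spanier}, \cite[\S 3.2]{voisin}).

Choose $a_i\in A$ with $2a_i\notin T_i$. Then $T_i+a_i$ is disjoint from its negative. So it maps isomorphically onto a surface $B_i\subset M$ which has trivial normal bundle and misses the exceptional divisors. For $i\ne l$, the surfaces $B_i$ and $B_l$ meet transversally in finitely many points.

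Choose a finite set $\Pi\subset\bigcup B_i$ containing all these points, such that
$$m_i=|\Pi\cap B_i|\qquad(1\le i\le4)$$
are distinct positive integers. Let $M_1$ be the blowup of $M$ at $\Pi$. The strict transforms $D_i\subset M_1$ of the $B_i$ are disjoint. {\it We define $X$ to be the blowup of $M_1$ along $D_1\cup\dots\cup D_4$.}

The fourfold $X$ is simply connected and K\"ahler, and it is projective if $T$ is abelian. By enlarging $\Pi$ we can make $b_2(X)$ arbitrarily large.

\subsection{The cohomology algebra}

The algebra $H^*(M_1)$ is generated by $\wedge^{\rm even}U$ and the classes $F_y$ of the exceptional divisors, $y\in\Pi\sqcup A[2]$. The relations say that $F_y$ annihilates the positive degree part of $\wedge^{\rm even}U$, that $F_yF_{y'}=0$ for $y\ne y'$, and that
$$F_y^4=-[{\rm pt}]\quad(y\in\Pi),\qquad F_y^4=-8[{\rm pt}]\quad(y\in A[2]).$$
On $\wedge^8U$ we have $\int_{M_1}=\frac12\int_A$.

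Similarly, $H^*(D_i)$ is generated by $\wedge^*H$ and the classes $e_y$ of the exceptional curves, $y\in\Pi\cap B_i$. These annihilate $H$ and one another, and $e_y^2=-[{\rm pt}]$. Restriction from $M_1$ to $D_i$ is $r_i$ on $\wedge^{\rm even}U$. It sends $F_y$ to $e_y$ if $y\in\Pi\cap B_i$, and to $0$ otherwise. The normal bundle of $D_i$ has first Chern class $c_i=-2\sum e_y$.

Let $g_i:H^k(D_i)\to H^{k+4}(M_1)$ be the Gysin map. Let $j_i:H^k(D_i)\to H^{k+2}(X)$ be pullback to the exceptional divisor over $D_i$, followed by pushforward to $X$. By the blowup formula \cite[Chapter 4, Section 6]{gh}, the $j_i$ are injective and
$$H^*(X)=H^*(M_1)\oplus\bigoplus_{i=1}^4 j_i\bigl(H^*(D_i)\bigr).$$
For $x\in H^*(M_1)$ and $i\ne l$, the products are
\begin{equation}\label{EqProducts}
\begin{gathered}
x\,j_i(\alpha)=j_i(x|_{D_i}\,\alpha),\qquad j_i(\alpha)\,j_l(\beta)=0,\\
j_i(\alpha)\,j_i(\beta)=j_i(c_i\alpha\beta)-g_i(\alpha\beta).
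\end{gathered}
\end{equation}
In top degree this gives
\begin{equation}\label{EqIntegrals}
\int_X x\,j_i(\alpha)=0,\qquad \int_X j_i(\alpha)\,j_i(\beta)=-\int_{D_i}\alpha\beta.
\end{equation}

Put $E_i=j_i(1)$ and
$$W=\wedge^2U,\qquad P=\bigoplus_y\C F_y,\qquad \mathcal E=\bigoplus_i\C E_i.$$
Then
$$H^2(X)=W\oplus P\oplus\mathcal E,\qquad H^3(X)=\bigoplus_{i=1}^4j_i(H).$$
In particular $b_3(X)=16$.

For $\theta\in\mathcal S$, let $U_\theta\subset U$ be the plane spanned by $(u_\theta,0)$ and $(0,u_\theta)$, and put $W_{\theta,\eta}=U_\theta\wedge U_\eta$. Then $W$ is the direct sum of the four lines $W_{\theta,\theta}$ and the six four-dimensional spaces $W_{\theta,\eta}$ with $\theta\ne\eta$.

\begin{lemma}\label{LemSurjective}
The map $(r_1,\dots,r_4):W\to(\wedge^2H)^{\oplus4}$ is surjective, and it vanishes on each $W_{\theta,\theta}$.
\end{lemma}

\begin{proof}
The vanishing holds because $r_i(U_\theta)=\C u_\theta$. For $\theta\ne\eta$, the map sends $W_{\theta,\eta}\simeq U_\theta\otimes U_\eta$ to $(\C\,u_\theta\wedge u_\eta)^{\oplus4}$. In the obvious bases its matrix has rows
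$$(1,0,0,0),\quad(0,0,0,1),\quad(1,1,1,1),\quad(1,\eta,\theta,\theta\eta).$$
The determinant is $\pm(\theta-\eta)\ne0$.
\end{proof}

\section{Hodge structures on the cohomology algebra}

In the first subsection we find subspaces of $H^2(X)$ which depend only on the complex algebra $H^*(X)$. In the second we attach a type to every rational Hodge structure on this algebra.

\subsection{Automorphisms}

\begin{proposition}\label{PropAut}
Let $\gamma$ be an automorphism of the graded $\C$-algebra $H^*(X)$.

1) $\gamma$ preserves $P$, $W$ and each line $\C E_i$.

2) There are $\lambda_\theta\in\C^\times$ such that $\gamma$ acts on $W_{\theta,\eta}$ as the scalar $\lambda_\theta\lambda_\eta$, for all $\theta,\eta\in\mathcal S$.
\end{proposition}

\begin{proof}
1) Write $x\in H^2(X)$ as $x=w+\sum v_yF_y+\sum\varepsilon_iE_i$ with $w\in W$. By \eqref{EqProducts},
\begin{equation}\label{EqMult}
x\,w'=w\wedge w'+\sum_i\varepsilon_i\,j_i(r_iw')\qquad(w'\in W).
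\end{equation}
If some $\varepsilon_i\ne0$, then $\dim(xW)\ge\dim\wedge^2H=6$. If $w\ne0$, there is a basis $b_1,\dots,b_8$ of $U$ with $w-b_1\wedge b_2\in\wedge^2\langle b_3,\dots,b_8\rangle$. Multiplication by $w$ is injective on this last space, so $\dim(xW)\ge15$.

On the other hand, $F_yH^2(X)$ is spanned by $F_y^2$ and the four classes $F_yE_i$. Thus $P$ is the span of the classes $x$ with $\dim(xH^2(X))\le5$, and $\gamma(P)=P$.

Next, we have
$$xF_y=v_yF_y^2+\sum_{i\,:\,y\in\Pi\cap B_i}\varepsilon_i\,j_i(e_y).$$
As all $m_i$ are positive, $W$ is the annihilator of $P$ in $H^2(X)$. So $\gamma(W)=W$.

Products of three elements of $W$ span $\wedge^6U$, and $x$ annihilates this space exactly when $w=0$. Likewise $x$ annihilates all products of three elements of $P$ exactly when all $v_y$ vanish. Hence $\gamma(\mathcal E)=\mathcal E$.

For $x\in\mathcal E$, formula \eqref{EqMult} shows that $\dim(xW)=6$ if exactly one $\varepsilon_i$ is non-zero. By Lemma \ref{LemSurjective}, the dimension is at least $12$ if two or more are non-zero. So $\gamma$ permutes the lines $\C E_i$. It fixes each of them, because the numbers $\dim(E_iP)=m_i$ are distinct.

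2) The set $\{w\in W:w^2=0\}$ is the cone over the Grassmannian ${\rm Gr}(2,U)$, and $\gamma$ preserves it. By Chow's theorem \cite{chow}, the automorphism group of ${\rm Gr}(2,8)$ is ${\rm PGL}_8(\C)$. After absorbing a scalar, we get $\gamma|_W=\wedge^2g$ for some $g\in{\rm GL}(U)$.

By 1), $\gamma$ preserves $\{w\in W:E_iw=0\}=\ker(r_i|_W)$. A vector $u\in U$ satisfies $r_iu=0$ if and only if $u\wedge U\subset\ker(r_i|_W)$. Therefore $g$ preserves the four kernels
$$0\oplus H,\qquad H\oplus0,\qquad\{(-u,u)\},\qquad\{(-\varphi^*u,u)\}.$$
The first three give $g=g_0\oplus g_0$ with $g_0\in{\rm GL}(H)$. The fourth shows that $g_0$ commutes with $\varphi^*$. So $g_0u_\theta=\lambda_\theta u_\theta$ for some scalars $\lambda_\theta$.
\end{proof}

\subsection{The type of a Hodge form}

By a {\it Hodge form} of $H^*(X)$ we mean a graded $\Q$-subalgebra $R$ with $R\otimes\C=H^*(X)$, together with Hodge structures
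$$R^k\otimes\C=\bigoplus_{p+q=k,\ p,q\ge0}R^{p,q}$$
such that $R^{p,q}R^{p',q'}\subset R^{p+p',q+q'}$. {\it We do not assume that $R=H^*(X,\Q)$.}

Let $Y$ be a manifold in class $\mathcal C$, so that there is a modification $\pi:Y'\to Y$ with $Y'$ K\"ahler. Then $Y$ satisfies the $\partial\overline\partial$-lemma \cite[Section 5]{dgms}. Its cohomology has a multiplicative Hodge decomposition, and $\pi^*$ is an injective morphism of Hodge structures. Hence any isomorphism $H^*(Y)\simeq H^*(X)$ makes $H^*(Y,\Q)$ a Hodge form. If $Y$ is Moishezon, then $Y'$ can be taken projective, and $H^2(Y,\Q)$ is polarizable.

For a Hodge form $R$ and $\sigma\in{\rm Aut}(\C)$, write $\sigma_R={\rm id}_R\otimes\sigma$. For $|z|=1$, let $h(z)$ be the algebra automorphism acting as $z^{p-q}$ on $R^{p,q}$.

\begin{lemma}\label{LemGalois}
The map $\sigma_R$ preserves $W$, $P$ and each $\C E_i$, and
$$\sigma_R(W_{\theta,\eta})=W_{\sigma\theta,\sigma\eta}.$$
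\end{lemma}

\begin{proof}
This is clear for the map $\sigma_X$ defined by $H^*(X,\Q)$. The composite $\sigma_R\sigma_X^{-1}$ is a $\C$-linear automorphism of the graded algebra, so Proposition \ref{PropAut} applies to it.
\end{proof}

\begin{proposition}\label{PropType}
Let $R$ be a Hodge form of $H^*(X)$.

1) There is a type $\Theta_R$ with the following property. If $U^+=\bigoplus_{\theta\in\Theta_R}U_\theta$ and $U^-=\bigoplus_{\theta\notin\Theta_R}U_\theta$, then
$$R^{2,0}=\wedge^2U^+,\qquad R^{1,1}=(U^+\wedge U^-)\oplus P\oplus\mathcal E,\qquad R^{0,2}=\wedge^2U^-.$$

2) If $R^2$ is polarizable, then $\Theta_R$ is algebraic.
\end{proposition}

\begin{proof}
1) We apply Proposition \ref{PropAut} to the automorphisms $h(z)$. Each line $\C E_i$ is of pure Hodge type. By Lemma \ref{LemGalois} it is stable under the complex conjugation of $R$, so it has type $(1,1)$.

The line $H^8(X)$ has type $(4,4)$. Hence $h(z)|_P$ preserves the quartic form $\sum_y d_yv_y^4$, where $d_y=\int_XF_y^4\ne0$. The matrix $(\mu_{yy'})$ of the infinitesimal generator of $h|_P$ therefore satisfies $\sum_{y,y'}d_y\mu_{yy'}v_y^3v_{y'}=0$ identically. So this matrix is zero, and $P\subset R^{1,1}$.

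The line $W_{\theta,\theta}$ has type $(1+n_\theta,1-n_\theta)$ for some $n_\theta\in\{-1,0,1\}$. By Proposition \ref{PropAut} 2), $h(z)$ acts on $W_{\theta,\eta}$ as a scalar whose square is $z^{2n_\theta+2n_\eta}$. Thus $W_{\theta,\eta}$ has pure type $(p,q)$ with $p-q=n_\theta+n_\eta$. As $p+q=2$, this number is even. So either all $n_\theta$ vanish, or all are equal to $\pm1$.

{\it Suppose that all $n_\theta$ vanish}, so that $W\subset R^{1,1}$. The space $V=R^{3,0}\oplus R^{2,1}$ has dimension $b_3(X)/2=8$, and $V\cdot V\cdot W=0$ for reasons of type. Take two elements $\sum j_i(\alpha_i)$ and $\sum j_i(\beta_i)$ of $V$, with $\alpha_i,\beta_i\in H$. By \eqref{EqProducts} and \eqref{EqIntegrals},
$$\sum_{i=1}^4\int_T\alpha_i\wedge\beta_i\wedge r_i(w)=0\qquad\text{for all }w\in W.$$
Lemma \ref{LemSurjective} and Poincar\'e duality on $T$ give $\alpha_i\wedge\beta_i=0$ for each $i$. So the projection of $V$ to each of the four summands $j_i(H)$ has dimension at most $1$. Then $\dim V\le4$, a contradiction.

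Hence all $n_\theta$ are $\pm1$. Lemma \ref{LemGalois}, applied to complex conjugation, gives $n_{\overline\theta}=-n_\theta$. So $\Theta_R=\{\theta:n_\theta=1\}$ is a type, and it has the stated property.

2) Let $\psi$ be a polarization of $R^2$. The lines $W_{\theta,\theta}$ and $W_{\overline\theta,\overline\theta}$ are conjugate and of pure type, so $\psi$ pairs them non-trivially. Since $\psi$ is rational, Lemma \ref{LemGalois} gives
$$\psi\bigl(W_{\sigma\theta,\sigma\theta},\,W_{\sigma\overline\theta,\sigma\overline\theta}\bigr)\ne0\qquad\text{for all }\sigma\in G.$$
But $\psi$ vanishes on $R^{2,0}\times R^{2,0}$. Thus $\{\sigma\theta,\sigma\overline\theta\}\ne\Theta_R$ for all $\sigma$ and $\theta$.
\end{proof}

\section{Proofs of Theorems \ref{ThmMain} and \ref{ThmProduct}}

{\it In this section we assume that $A_4\subset G$.} This holds for $f(t)=t^4+t+1$. Indeed, this polynomial has no real root, is irreducible modulo $2$, and has the irreducible factor $t^3+t^2+t+2$ modulo $3$.

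\subsection{Proof of Theorem \ref{ThmMain}}

Identify $H^*(Y)$ with $H^*(X)$, and let $R=H^*(Y,\Q)$. Comparing top degrees gives $\dim Y=4$.

We first show that every rational $(1,1)$ class $d$ of $Y$ lies in $P\oplus\mathcal E$. Consider the pairs $(\theta,\eta)$ for which $d$ has a non-zero component in $W_{\theta,\eta}$. By Lemma \ref{LemGalois} they form a $G$-stable set. By Proposition \ref{PropType}, each of them has exactly one entry in $\Theta_R$. As $G$ is doubly transitive, this set is empty.

Write $\Theta_R=\{\theta,\eta\}$, choose generators $s_\theta\in W_{\theta,\theta}$ and $s_\eta\in W_{\eta,\eta}$, and put $s=s_\theta+s_\eta$. This class has type $(2,0)$, so we view it as a holomorphic $2$-form on $Y$. We have $s^2=2s_\theta\wedge s_\eta\ne0$. On the other hand $sP=0$, and $sE_i=j_i(r_is)=0$ by Lemma \ref{LemSurjective}. Therefore
\begin{equation}\label{EqKill}
[D]\cdot s=0\qquad\text{for every divisor }D\text{ on }Y.
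\end{equation}

Suppose that a prime divisor $D$ is not contained in the zero locus of the $4$-form $s\wedge s$. At a general point of $D$ the form $s$ is symplectic, so its restriction to the three-dimensional tangent space of $D$ is non-zero. Let $\pi:Y'\to Y$ be a modification with a K\"ahler form $\omega$. The form $\pi^*(s\wedge\overline s)\wedge\omega$ has non-negative integral over each component of $\pi^*D$, and positive integral over the strict transform of $D$. This contradicts \eqref{EqKill}.

So every prime divisor of $Y$ is a component of the zero divisor of $s\wedge s$, and there are finitely many. A non-constant meromorphic function would give infinitely many. \qed

\subsection{Proof of Theorem \ref{ThmProduct}}

If $Z$ is a point, the assertion follows from Theorem \ref{ThmMain}. Let $m=\dim Z\ge1$, and choose $\Pi$ so that $b_2(X)>b_2(Z)$.

\begin{lemma}\label{LemIdeal}
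Every automorphism $\gamma$ of the graded algebra $H^*(X\times Z)$ preserves the ideal $I=H^*(X)\otimes H^{>0}(Z)$.
\end{lemma}

\begin{proof}
As $H^1(X)=0$, we have $H^2(X\times Z)=H^2(X)\oplus H^2(Z)$. Up to a non-zero constant, the top self-intersection of $x+z$ is $Q_X(x)Q_Z(z)$, where $Q_X(x)=\int_Xx^4$ and $Q_Z(z)=\int_Zz^m$. This polynomial is non-zero, and $\gamma$ preserves it up to a scalar. The quartic $Q_X$ is irreducible, because its restriction to $W$ is a non-zero multiple of the Pfaffian, which is irreducible.

For a polynomial $Q$ on $H^2(X\times Z)$, let ${\rm rad}\,Q$ be the space of directions in which $Q$ is constant. By the hard Lefschetz theorem on $X$, we have ${\rm rad}\,Q_X=H^2(Z)$, of codimension $b_2(X)$. The radical of any factor of $Q_Z$ has codimension at most $b_2(Z)$.

By unique factorization, $Q_X\circ\gamma$ is therefore proportional to $Q_X$. So $\gamma$ preserves $H^2(Z)$. It then preserves the line $H^{2m}(Z)$ spanned by $m$-fold products of elements of $H^2(Z)$, and also the annihilator $I$ of this line.
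\end{proof}

Suppose that $Y$ is Moishezon, and identify $H^*(Y)$ with $H^*(X\times Z)$. By Lemma \ref{LemIdeal} and the argument of Lemma \ref{LemGalois}, the ideal $I$ is stable under the action of ${\rm Aut}(\C)$ defined by $H^*(Y,\Q)$. It is also stable under the automorphisms $h(z)$ of $Y$. Hence $I=I_\Q\otimes\C$ for an ideal $I_\Q\subset H^*(Y,\Q)$ which is a Hodge substructure in each degree.

The quotient $R=H^*(Y,\Q)/I_\Q$ is a Hodge form of $H^*(X)$. Moreover $R^2$ is polarizable, being a quotient of $H^2(Y,\Q)$. By Proposition \ref{PropType} the type $\Theta_R$ is algebraic, contrary to Lemma \ref{LemTypes} 2). \qed

\subsection{A consequence}

\begin{corollary}\label{CorDimension}
Let $k$ be a field of characteristic zero and $n\ge1$. The following are equivalent:

(i) Every simply connected compact K\"ahler manifold of dimension $n$ has the $k$-cohomology algebra of a projective manifold.

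(ii) Every such manifold has the $k$-cohomology algebra of a Moishezon manifold.

(iii) $n\le3$.
\end{corollary}

\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by \cite{kodaira} and \cite{lin}. For $n\ge4$, apply Theorem \ref{ThmProduct} with $Z=\mathbf P^{n-4}$. The isomorphisms between two finite-dimensional graded $\Q$-algebras form a scheme of finite type over $\Q$. If it has a $k$-point, it has a $\C$-point. So (ii) fails.
\end{proof}

\section{Real and complex coefficients}

We now allow any Galois group $G$, and prove Theorem \ref{ThmCriterion}.

\subsection{Real coefficients}

If $T$ is abelian, then $X$ itself is projective. Assume that $T=T_\Theta$ is not abelian, and suppose that $H^*(Y,\R)\simeq H^*(X,\R)$ for a projective manifold $Y$. We identify the two algebras. They then have the same complex conjugation.

Put $R=H^*(Y,\Q)$ and use the notation of Proposition \ref{PropType}. The type $\Theta_R$ is algebraic, and $h^{2,0}(Y)=6$. By Lemma \ref{LemTypes}, the torus $T'=T_{\Theta_R}$ has the orientation opposite to that of $T$. Consequently $A'=T'\times T'$ has the same orientation as $A$. Note that $U^+=H^{1,0}(A')$.

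A generator $\Omega$ of $\wedge^4U^+$ has type $(4,0)$ both on $Y$ and on $A'$. Hence $\int_Y\Omega\overline\Omega$ and $\int_X\Omega\overline\Omega=\frac12\int_{A'}\Omega\overline\Omega$ are both positive. So $\int_Y$ is a positive multiple of $\int_X$.

Consider the Hermitian form $\langle x,x'\rangle=\int_Xx\overline{x'}$ on $H^{3,1}(Y)$. By the Hodge--Riemann relations on $Y$, it is negative definite on the primitive part, which has codimension $h^{2,0}(Y)=6$. So a positive definite subspace has dimension at most $6$. We exhibit one of dimension $10$.

Let $\kappa\in U^+\wedge U^-$ be a K\"ahler class of $A'$. The six-dimensional space $\kappa\cdot\wedge^2U^+$ lies in $H^{3,1}(Y)$. It is positive definite, because
$$\langle\kappa s,\kappa s\rangle=\tfrac12\int_{A'}\kappa^2s\overline s>0\qquad(0\ne s\in\wedge^2U^+).$$

Next let $\alpha$ generate $H^{2,0}(T')\subset\wedge^2H$. For each $i$ there is $w_i\in\wedge^2U^+$ with $r_iw_i=\alpha$. Thus $j_i(\alpha)=E_iw_i$ lies in $H^{3,1}(Y)$. By \eqref{EqIntegrals},
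$$\langle j_i(\alpha),j_i(\alpha)\rangle=-\int_T\alpha\overline\alpha=\int_{T'}\alpha\overline\alpha>0.$$
These four classes are orthogonal to one another and to $\kappa\cdot\wedge^2U^+$, by \eqref{EqProducts} and \eqref{EqIntegrals}. This contradiction proves Theorem \ref{ThmCriterion} 1). \qed

\subsection{Complex coefficients}

If $A_4\subset G$, the proof of Theorem \ref{ThmMain} shows that $H^*(X)$ is not the cohomology algebra of a Moishezon manifold. Assume $A_4\not\subset G$. We must find a projective manifold with the complex cohomology algebra of $X$, and we may assume that $T$ is not abelian.

By Lemma \ref{LemTypes} there is an algebraic type $\Theta'$, and $T_{\Theta'}$ has the orientation opposite to that of $T$. Repeat the construction of Subsection \ref{SubConstruction} for $T_{\Theta'}$, with the same points $a_i$ and the same set $\Pi$. This makes sense because the underlying real tori are the same. We mark the resulting objects with a prime. The fourfold $X'$ is projective. Put $\iota=\sqrt{-1}$.

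Define $\rho:H^*(M_1)\to H^*(M_1')$ to be the identity on $\wedge^{\rm even}U$, with $\rho(F_y)=\iota F_y'$. The tori $A$ and $A'$ have the same orientation and $\iota^4=1$. So $\rho$ respects the relations, and it is an algebra isomorphism preserving integrals.

Define $\rho_i:H^*(D_i)\to H^*(D_i')$ to be the identity on $\wedge^*H$, with $\rho_i(e_y)=\iota e_y'$. The point classes of $T$ and $T_{\Theta'}$ in $\wedge^4H$ are opposite and $\iota^2=-1$. So $\rho_i$ is an algebra isomorphism which changes the sign of integrals.

These isomorphisms commute with restriction. By Poincar\'e duality and the formula for $c_i$,
$$g_i'\rho_i=-\rho\,g_i,\qquad \rho_i(c_i)=\iota c_i'.$$
Extend $\rho$ to a graded linear isomorphism $H^*(X)\to H^*(X')$ by
$$\rho(j_i(\alpha))=\iota\,j_i'(\rho_i\alpha).$$
It clearly respects the first two rules in \eqref{EqProducts}. For the third, we compute
\begin{align*}
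\rho(j_i(\alpha))\,\rho(j_i(\beta))
&=-j_i'\bigl(c_i'\,\rho_i(\alpha\beta)\bigr)+g_i'\bigl(\rho_i(\alpha\beta)\bigr)\\
&=\rho\bigl(j_i(c_i\alpha\beta)-g_i(\alpha\beta)\bigr).
\end{align*}
So $\rho$ is an isomorphism of graded algebras. This proves Theorem \ref{ThmCriterion} 2). \qed

\subsection{An example}

\begin{corollary}\label{CorRealComplex}
There is a simply connected compact K\"ahler fourfold which has the complex cohomology algebra of a simply connected projective fourfold, but does not have the real cohomology algebra of any projective manifold.
\end{corollary}

\begin{proof}
Take $f(t)=t^4+2$, whose Galois group is dihedral of order $8$. Let $\theta=2^{1/4}e^{\pi\iota/4}$. The roots are the vertices $\pm\theta,\pm\iota\theta$ of a square. Since $G$ preserves the pair of diagonals, it is the symmetry group of this square.

Conjugate roots are adjacent vertices, so $\mathcal O$ is the set of all four sides. The type $\Theta=\{\theta,\iota\theta\}$ is a side, and hence $T_\Theta$ is not abelian. Now apply both parts of Theorem \ref{ThmCriterion}.
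\end{proof}

\end{document}
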